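\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Xn}{X^{[n]}}
\newcommand{\orb}{H^*_{\rm orb}(X^n/S_n)}
\newcommand{\sH}{\mathsf H}
\newcommand{\sW}{\mathsf W}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fd}{\mathfrak d}
\newcommand{\cP}{\mathcal P}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title[Rings of Hilbert schemes and the canonical class]
{Rings of Hilbert schemes of points: integral structure constants and the canonical class}
\author{Claude}
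\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth quasi-projective surface. When $X$ is not projective, we show that the multiplication in the integral Chow ring and in the Grothendieck ring of the Hilbert scheme $\Xn$ is independent of $n$, in every characteristic.

For any complex $X$, projective or not, we prove that the graded rings $H^*(\Xn;\C)$ and $H^*_{\rm orb}(X^n/S_n;\C)$ are abstractly isomorphic for all $n$ if and only if the canonical class vanishes in $H^2(X;\mathbb Q)$. In the non-projective case, the rings $H^*(\Xn;\C)$ for large $n$ determine both the intersection form and the canonical class of $X$.
\end{abstract}

\maketitle

\section{Introduction}

This paper continues the work of Li, Qin and Wang \cite{LQW2} on the Hilbert schemes $\Xn$ of $n$ points on a surface $X$. A {\em surface} is smooth, connected and quasi-projective, and we call it {\em open} if it is not projective.

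The two main theorems of \cite{LQW2} concern open complex surfaces with the S-property, which asks that all rational cohomology classes extend to some smooth compactification. The first says that the structure constants of $H^*(\Xn;\mathbb Q)$ in the Heisenberg monomial basis do not depend on $n$, as Wang \cite{Wa} conjectured for all open surfaces. Equivalently, annihilating a point is a surjective ring homomorphism $H^*(X^{[n+1]};\mathbb Q)\to H^*(\Xn;\mathbb Q)$. The second says that if the canonical class $K_X$ is numerically trivial, then $H^*(\Xn;\C)$ is isomorphic to the Chen--Ruan ring of the symmetric product. We strengthen both theorems.

The first one holds without the S-property, without denominators, and for theories finer than cohomology. In Sect.~\ref{sect_int} we attach to a class $u$ on $X^{[m]}$ a class $u(n)$ on $\Xn$. It is an integral version of the class $\mathfrak a_{-1}(1_X)^{n-m}u/(n-m)!$ of \cite{LQW2}, and it is zero for $n<m$.

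\begin{theorem}\label{thmA}
Let $X$ be an open surface over an algebraically closed field. Let $\sH$ be the integral Chow ring, the ring $K_0$, or, in characteristic zero, algebraic cobordism. There are surjective ring homomorphisms $\fA\colon\sH(X^{[n+1]})\to\sH(\Xn)$ with the following properties. Put $P_0=\sH(X^{[0]})$ and $P_m=\ker\fA\subset\sH(X^{[m]})$ for $m\ge1$.
\begin{enumerate}
\item[(i)] The maps $u\mapsto u(n)$ give an isomorphism $\bigoplus_{m\le n}P_m\cong\sH(\Xn)$.
\item[(ii)] For $u\in P_i$ and $u'\in P_j$ there are $w_m\in P_m$, independent of $n$, such that $u(n)\,u'(n)=\sum_{m\le n}w_m(n)$ for all $n$.
\end{enumerate}
\end{theorem}

Most of the paper is devoted to the second theorem. For projective $X$ with numerically trivial $K_X$ the isomorphism is due to \cite{LS,FG,Uri,QW}. For open $X$, the S-property was removed by Nieper-Wisskirchen \cite{NW1}, who extended the Lehn--Sorger model to this case. The remaining hypothesis is the one on $K_X$. When $K_X\ne0$, Lehn's formula \cite{Lehn} shows that the natural linear isomorphism is not multiplicative, and Costello and Grojnowski \cite{CG} observed that no model of Lehn--Sorger type seems to exist. For projective $X$, multiplicativity is restored by a quantum correction \cite{LQ,Nes}. These results do not say whether the uncorrected rings are isomorphic in some other way, and for $n=2$ they can be (Example~\ref{example}). We determine exactly the surfaces for which the conclusion of the second theorem holds.

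\begin{theorem}\label{thmB}
Let $X$ be a complex surface, open or projective. The graded $\C$-algebras $H^*(\Xn;\C)$ and $H^*_{\rm orb}(X^n/S_n;\C)$ are isomorphic for every $n$ if and only if $K_X=0$ in $H^2(X;\mathbb Q)$.

If $K_X\neq0$, and $X$ is open or has $b_2(X)\ge2$, then they are isomorphic for only finitely many $n$.
\end{theorem}

We do not determine the finite exceptional set. For a projective surface with $b_2=1$ we prove non-isomorphism only for $n=2$. For open surfaces, Theorem~\ref{thmB} comes from a reconstruction theorem (Theorem~\ref{torelli}), which also gives the following.

\begin{theorem}\label{thmC}
Let $X$ and $X'$ be open complex surfaces. If the graded algebras $H^*(\Xn;\C)$ and $H^*(X'^{[n]};\C)$ are isomorphic for infinitely many $n$, then some linear isomorphism $H_2(X;\C)\to H_2(X';\C)$ preserves the intersection forms and the canonical classes.

Conversely, if such an isomorphism exists, $b_1(X)=b_1(X')=0$ and $b_3(X)=b_3(X')$, then the algebras are isomorphic for all $n$.
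\end{theorem}

The idea is to look for projective spaces. A complete linear system on a compact curve in $X$ gives a projective space in $\Xn$, and so a homomorphism $H^*(\Xn)\to\C[y]/(y^{m+1})$. When $m$ is close to $n$, we show that in degree two {\em every} such homomorphism looks like one of these, or like a degeneration of one. The curve is replaced by a class in $H_2(X;\C)$ whose arithmetic genus is a non-negative integer. The ring therefore detects the level sets of the arithmetic genus, and these determine $K_X$.

Sect.~\ref{sect_int} proves Theorem~\ref{thmA} and is independent of the rest. Sect.~\ref{sect_taut} describes the cohomology and orbifold cohomology rings by one generating series. Sect.~\ref{sect_proj} studies their homomorphisms to $\C[y]/(y^{m+1})$. Theorems~\ref{thmB} and~\ref{thmC} are proved in Sect.~\ref{sect_can}.

\medskip\noindent
{\bf Conventions:} From Sect.~\ref{sect_taut} on, surfaces are complex and (co)homology has complex coefficients. Commutators and tensor products follow the sign rule. The degree of a class $\alpha$ is $|\alpha|$. A partition $\nu$ has size $|\nu|$ and length $\ell(\nu)$. The coefficient of $z^k$ in a series $F$ is $[z^k]F$.

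\section{The $n$-independence of the integral structure constants}\label{sect_int}

Let $X$ and $\sH$ be as in Theorem~\ref{thmA}. We use pull-backs, projective push-forwards, base change and the localization sequence \cite{Ful,LM}. The map $\fA$ adds a point and sends it to infinity by specialization, as in \cite[\S20.3]{Ful}. For configuration spaces, motivic maps adding a point at infinity were constructed by a different method in \cite{HP}. The splitting argument follows Dold \cite{Dol}; see \cite{CH} for Chow groups of symmetric products.

\subsection{Adding a point at infinity}

Take a curve in a compactification of $X$ which meets both $X$ and the boundary. Normalizing and shrinking it, we get a smooth curve $\overline B$, a point $\infty\in\overline B$, and a morphism $x\colon B=\overline B-\{\infty\}\to X$ whose graph is closed in $X\times\overline B$. The universal subscheme is finite over $\Xn$, so
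\[
\overline U_n=(\Xn\times\overline B)-\{(\xi,b): b\in B,\ x(b)\in\xi\}
\]
is open. Its fibre over $\infty$ is all of $\Xn$. Let $i\colon\Xn\to\overline U_n$ be this fibre and $j\colon U_n\to\overline U_n$ its complement.

The map $j^*$ is surjective, with kernel the image of $i_*$. Also $i^*i_*=0$, since the normal bundle of $i$ is trivial. Hence ${\rm sp}(j^*u)=i^*u$ defines a ring homomorphism ${\rm sp}\colon\sH(U_n)\to\sH(\Xn)$. Define $s_n\colon U_n\to X^{[n+1]}$ by $s_n(\xi,b)=\xi\sqcup x(b)$, and put
\[
\fA={\rm sp}\circ s_n^*.
\]
This is a ring homomorphism.

For $0\le m\le n$, let $Z_{m,n}\subset X^{[m]}\times\Xn$ be the reduced closure of the set of pairs $\eta\subset\xi$ of reduced subschemes. It is projective over $\Xn$. Let $T_m^n\colon\sH(X^{[m]})\to\sH(\Xn)$ be the correspondence whose kernel is, in the three theories respectively, the fundamental cycle, the structure sheaf, or the functorial resolution \cite{Kol} of $Z_{m,n}$. Put $T^n_m=0$ for other values of $m$, and write $u(n)=T_m^nu$. Note that $T_n^n$ is the identity.

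\begin{lemma}\label{dold}
We have $\fA\,T_m^{n+1}=T_m^n+T_{m-1}^n\,\fA$.
\end{lemma}

\begin{proof}
Let $W=\{(\xi,x)\in\Xn\times X: x\notin\xi\}$. The union map $W\to X^{[n+1]}$ is \'etale, and the projection $W\to\Xn$ is smooth. Reduced closures and functorial resolutions commute with smooth pull-back. So the pull-back of $Z_{m,n+1}$ to $W$ is the disjoint union of the pull-backs of $Z_{m,n}$ and $Z_{m-1,n}$, according to whether $\eta$ avoids or contains $x$. The same holds for the resolutions.

The two pieces are open in $Z_{m,n}\times X$ and $Z_{m-1,n}\times X$. We may therefore apply base change along $U_n=W\times_XB\to W$, which gives
\[
s_n^*T_m^{n+1}u={\rm pr}^*T_m^nu+T'(s_{m-1}^*u).
\]
Here ${\rm pr}\colon U_n\to\Xn$ is the projection, and $T'\colon\sH(U_{m-1})\to\sH(U_n)$ is defined by $Z_{m-1,n}\times_{\Xn}U_n$. The variety $Z_{m-1,n}\times_{\Xn}\overline U_n$ maps to $\overline U_{m-1}$, is projective over $\overline U_n$, and is open in $Z_{m-1,n}\times\overline B$. It defines an operator which restricts to $T'$ over $B$ and to $T_{m-1}^n$ over $\infty$. Thus ${\rm sp}\circ T'=T_{m-1}^n\circ{\rm sp}$, and the lemma follows.
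\end{proof}

\subsection{Proof of Theorem~\ref{thmA}}

By Lemma~\ref{dold}, $\fA(u(n+1))=u(n)$ for all $u\in P_m$ and all $n$. Suppose (i) holds for $n$, as it does for $n=0$. Then
\[
\sum_{m\le n}u_m(n)\longmapsto\sum_{m\le n}u_m(n+1)\qquad(u_m\in P_m)
\]
is an additive section of $\fA$. So $\fA$ is surjective, and since its kernel is $P_{n+1}$, (i) holds for $n+1$. For (ii), expand $u(n+1)u'(n+1)$ by (i) and apply the ring homomorphism $\fA$. Its components in $P_0,\dots,P_n$ are then seen to be those of $u(n)u'(n)$. \qed

\section{A generating series for tautological classes}\label{sect_taut}

\subsection{Preliminaries}

Let $X$ be a complex surface with Euler class $e$, and put $A=H^*(X)$. By \cite{Gro,Na}, $\bigoplus_nH^*(\Xn)$ is the free supercommutative algebra on the creation operators $q_k(\alpha)=\mathfrak a_{-k}(\alpha)$, where $k\ge1$ and $\alpha\in A$. The element $q_k(\alpha)$ has size $k$ and degree $2k-2+|\alpha|$. Products of the $q_k(\alpha)$ will always be taken in this free algebra. For a partition $\nu$ of length $r$, let $q_\nu(\alpha)$ be $q_{\nu_1}\cdots q_{\nu_r}$ applied to the push-forward of $\alpha$ along the diagonal $X\to X^r$. Let $\Delta\in A\otimes A$ be the class of the diagonal.

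Put $R_n=H^*(\Xn)$ and $K=K_X$. Let $p_j(\alpha)=(-1)^jj!\,G_j(\alpha,n)$, where $G_j(\alpha,n)$ is the part of degree $2j+|\alpha|$ of the push-forward to $\Xn$ of ${\rm ch}(\mathcal O_{\mathcal Z_n})\,{\rm td}(X)\,\alpha$. This makes sense for open $X$, because the Chern character is supported on the universal subscheme $\mathcal Z_n$. We also regard $p_j(\alpha)$ as a cup product operator, and we write $\delta$ for the class $p_1(1)$ and $\fd$ for the corresponding operator. The following facts hold.

\begin{enumerate}
\item[(L1)] The unit of $R_n$ is $q_1(1)^n/n!$.
\item[(L2)] The operator $\fd$ sends a monomial to the sum of the results of all replacements
\begin{align*}
q_k(\alpha)q_l(\beta)&\mapsto kl\,q_{k+l}(\alpha\beta),\\
q_k(\alpha)&\mapsto-\frac k2\sum_{i+j=k}q_{(i,j)}(\alpha)-\binom k2q_k(K\alpha)
\end{align*}
of a pair of its factors or of a single factor.
\item[(L3)] $[p_j(\alpha),q_1(\beta)]=(\ad\fd)^jq_1(\alpha\beta)$.
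\end{enumerate}

These are due to Lehn \cite{Lehn} and to \cite{LQW1}. For open surfaces, (L2) is proved in \cite{NW1}. The proof of (L3) needs no change: the universal sheaves on $X^{[n,n+1]}\times X$ differ by a line bundle $L$ on the graph of the residual point, so both sides are given by the class $(-c_1(L))^j\alpha\beta$ on $X^{[n,n+1]}$.

The next lemma is proved in \cite{QW} for compact $X$. We recall the argument to show that compactness is not used.

\begin{lemma}\label{orbifold}
The rings $R_n=\orb$ have the same description by creation operators, and they contain classes $p_j(\alpha)$ satisfying {\rm (L1)--(L3)} with $K=0$.
\end{lemma}

\begin{proof}
By \cite{FG}, $R_n$ is the ring of $S_n$-invariants of an algebra $\bigoplus_{\sigma\in S_n}H^*((X^n)^\sigma)$, in which $ab=\pm\sigma(b)a$ for $a$ in the summand $\sigma$. The monomial $\prod q_{k_i}(\alpha_i)$ is the sum of the $n!$ translates of $\bigotimes\alpha_i$, placed in a summand of cycle type $(k_i)$. Let $t_{ik}$ be the class $1$ in the summand of the transposition $(i\,k)$. Put $J_i=\sum_{k<i}t_{ik}$ and $p_j(\alpha)=\sum_i\alpha^{(i)}J_i^j$, where $\alpha^{(i)}\in H^*(X^n)$ is pulled back from the $i$-th factor.

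The $J_i$ commute, since $J_i$ is fixed by $S_{i-1}$. With $t=t_{i,i+1}$, the transposition $(i\ i+1)$ sends $J_i,J_{i+1}$ to $J_{i+1}-t,\ J_i+t$ and fixes the other $J_l$. As $tJ_i=(J_{i+1}-t)t$, it fixes the sum and the product of $J_i$ and $J_{i+1}$. Together with $(\alpha^{(i)}-\alpha^{(i+1)})t=0$, this shows that $p_j(\alpha)$ is invariant. Both sides of (L3) send $a\in R_n$ to the sum of the translates of $J_{n+1}^j(\alpha\beta)^{(n+1)}a$ over $S_{n+1}/S_n$.

Multiplication by a transposition joins two cycles, by cup product, or cuts one cycle, by diagonal push-forward. This is (L2) with $K=0$ and with the opposite sign for the cut. Multiplying $q_k$ by $(\sqrt{-1})^{k-1}$ and $p_j$ by $(\sqrt{-1})^j$ corrects the sign.
\end{proof}

From now on a {\em family} $(R_n)$ on $X$ means either $H^*(\Xn)$ with $K=K_X$, or $\orb$ with $K=0$. For $n\ge2$ the monomial basis shows that
\begin{equation}\label{deg2}
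R_n^1=p_0(A^1),\qquad R_n^2/(R_n^1\cdot R_n^1)=p_0(A^2)\oplus\C\delta\cong A^2\oplus\C .
\end{equation}

\subsection{The exponential formula}

Let $\cP$ be a supercommutative algebra. Let $T(x)=\sum_{j\ge0}T_jx^j$, where the $T_j\in A\otimes\cP$ are even and $T_0$ has no component in $A^0$. Put
\[
f=e^{T}=\sum_jf_jx^j,\qquad \mathcal E_n=\exp\Big(\sum_jp_j(T_j)\Big)\in R_n\otimes\cP,
\]
the last exponential being taken in the ring $R_n\otimes\cP$. Formulas of the following type go back to \cite{Lehn,BN}. We need one that allows odd classes.

\begin{proposition}\label{expo}
There are polynomials $F_\nu^\epsilon$ in $f_0,f_1,\dots$, the same for all surfaces and both families, such that
\[
\sum_n\mathcal E_n=\exp\mathcal F,\qquad
\mathcal F=\sum_{\nu\ne\emptyset}\ \sum_{\epsilon\in\{1,K,K^2,e\}}q_\nu\big(\epsilon F_\nu^\epsilon(f)\big).
\]
The polynomial $F_\nu^\epsilon$ is homogeneous of degree $|\nu|$. If $f_j$ has weight $j$, then $F_\nu^\epsilon$ has weight $|\nu|+\ell(\nu)-2+|\epsilon|/2$.
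\end{proposition}

\begin{proof}
The $p_j(\alpha)$ commute with $\fd$. So by (L3), conjugation by $\exp\sum p_j(T_j)$ takes $q_1(1)$ to $\mathfrak Q=\sum_j(\ad\fd)^jq_1(f_j)$. By (L1), $n\mathcal E_n=\mathfrak Q\,\mathcal E_{n-1}$.

For partitions $\nu\ne\emptyset$ and $\mu$, let $O_{\nu,\mu}(\alpha)$ be the operator which removes factors $q_{\mu_1}(\beta_1),\dots,q_{\mu_s}(\beta_s)$ from a monomial in all possible ways, and inserts $q_\nu(\alpha\beta_1\cdots\beta_s)$. Consider the composite of two such operators, with classes $\alpha$ and $\alpha'$, and sort its terms by the number of newly inserted factors that are removed again. The terms with none cancel in the commutator. By the projection formula, those with one or two are operators of the same kind, with class $\alpha\alpha'$ or $e\alpha\alpha'$ respectively. The others vanish because $e^2=0$. The numerical coefficients do not depend on $X$.

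By (L2), $\fd$ is a sum of such operators with classes $1$ and $K$. Hence $\mathfrak Q$ is a universal sum of operators $O_{\nu,\mu}(\epsilon f_j)$. Let $\mathcal F=\log\sum\mathcal E_n$. The recursion says that $n$ times the size $n$ part of $\mathcal F$ equals the size $n$ part of $(e^{-\ad\mathcal F}\mathfrak Q)\cdot1$. The latter involves only the parts of $\mathcal F$ of smaller size. Since $q_\nu=O_{\nu,\emptyset}$, induction gives the asserted form and degree.

Finally, attach to $O_{\nu,\mu}(\epsilon\,\cdot)$ the number $|\nu|-|\mu|+\ell(\nu)+\ell(\mu)-2+|\epsilon|/2$. It is additive under commutators, and it equals $1$ on $\fd$ and $0$ on $q_1$. This gives the weight.
\end{proof}

Let $t(x)=\sum_{j\ge1}t_jx^j$ be the $A^0$-component of $T$. Put $\zeta(x)=xe^{-t(x)}$, and let
\[
g(z)=z+g_2z^2+g_3z^3+\cdots
\]
be its compositional inverse. The $t_j$ and the $g_k$ are polynomials in one another, and $t(g(z))=\log(g(z)/z)$. Put $B_k=F^K_{(k)}(e^t)$, and define $C_{kl}=C_{lk}$ by the formal identity $\sum_{\ell(\nu)=2}F^1_\nu(e^t)q_\nu=\frac12\sum_{k,l} C_{kl}q_{(k,l)}$. The following values are essentially contained in \cite{BN,NW2}. We give a short proof in our normalization.

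\begin{lemma}\label{values}
We have $F^1_{(k)}(f)=k^{-2}[x^{k-1}]f^k$, and
\[
2\sum_kB_kz^k=\sum_{k,l}C_{kl}z^{k+l}=-\log\frac{z^2g'(z)}{g(z)^2}.
\]
In particular $B_1=0$ and $-C_{11}=g_3-g_2^2=t_2+t_1^2/2$.
\end{lemma}

\begin{proof}
Let $X$ be the total space of $\mathcal O_{\PP^1}(d)$, with zero section $C$ and fibre class $v$. Then $\Delta=d\,v\otimes v$ and $K=-(d+2)v$. A monomial of size $m$ in the $q_k(v)$ has integral $1$ over $C^{(m)}=\PP^m$ \cite[Ch.~9]{Na}. The other monomials of size $m$ have degree less than $2m$. Let $y$ be the hyperplane class of $\PP^m$. The bundle $\mathcal O^{[m]}$ restricts to $\mathcal O\oplus\mathcal O(-1)^{m-1}$, so $p_j(1)$ restricts to $(m-1)y^j$ for $j\ge1$. The class $p_0(v)$ restricts to $y$.

Take $T=t(x)+sv$. Proposition~\ref{expo} and the substitution $y=g(z)$ in a residue give
\begin{multline*}
\exp\Big(s\sum kF^1_{(k)}(e^t)z^k-(d+2)\sum B_kz^k+\frac d2\sum C_{kl}z^{k+l}\Big)\\
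=\sum_mz^m[y^m]e^{(m-1)t(y)+sy}=e^{sg(z)}\,\frac{z^2g'(z)}{g(z)^2}.
\end{multline*}
Varying $s$ and $d$ yields the formulas for $B$ and $C$, and also $kF^1_{(k)}(e^t)=g_k=k^{-1}[x^{k-1}]e^{kt}$. By homogeneity this determines $F^1_{(k)}$.
\end{proof}

\subsection{The rings $R_n$ for $X$ open}

Let $X$ be open, so that $A^4=0$, and fix a homogeneous basis of $A$ containing $1$. Let $\mathcal G$ be the free supercommutative algebra on the symbols $p_j(\alpha)\ne p_0(1)$, with $\alpha$ in the basis. Take $T$ to be universal, so that $\cP$ is free on the coordinates of the $T_j$. The coordinate of $T_j$ along $\alpha$ has degree $2j+|\alpha|$ and weight $j$. The element $\exp\sum p_j(T_j)$ identifies $\cP$ with the graded dual of $\mathcal G$.

Put $Y_k=k^{-2}[x^{k-1}]e^{kT}\in A\otimes\cP$. Its linear part is $T_{k-1}/k$. So the coordinates of the $Y_k$, other than the $A^0$-coordinate $1$ of $Y_1$, are a second set of free generators of $\cP$. We give the coordinates of $Y_k$ size $k$, and let $\cP_{\le n}$ be the span of the monomials of size at most $n$.

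Let $\fb$ run over the Heisenberg monomials without the factor $q_1(1)$. For $\fb$ of size $m$, put $\fb(n)=\fb\,q_1(1)^{n-m}/(n-m)!$, which is read as zero if $n<m$. Define $Y_\fb\in\cP$ and a linear map $\sW\colon\cP\to\cP$ by
\begin{align*}
\exp\Big(\sum_kq_k(Y_k)-q_1(1)\Big)&=\sum_\fb\fb\,Y_\fb,\\
\exp\big(\mathcal F-q_1(1)\big)&=\sum_\fb\fb\,\sW(Y_\fb).
\end{align*}
Up to nonzero scalars, the $Y_\fb$ are the monomials in the new generators. The second equation makes sense because $\Delta$ has no K\"unneth factor in $A^0$, so that $\mathcal F-q_1(1)$ does not involve $q_1(1)$.

\begin{proposition}\label{dual}
The map $\sW$ is bijective. The homomorphism $\mathcal G\to R_n$ is surjective, and the annihilator of its kernel is $\sW(\cP_{\le n})$. In particular, $R_n$ depends only on $n$ and on $(A,\Delta,K)$.
\end{proposition}

\begin{proof}
The weight of $F_\nu^\epsilon$ is greater than $|\nu|-\ell(\nu)$, except for the terms $q_k(Y_k)$, where the two are equal. So $\sW-1$ raises the weight. It preserves the degree, and each graded piece of $\cP$ is finite-dimensional. Hence $\sW$ is bijective. Now $\mathcal E_n=\sum_\fb\fb(n)\sW(Y_\fb)$. Thus the transpose of $\mathcal G\to R_n$ is injective, with image $\sW(\cP_{\le n})$.
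\end{proof}

\begin{remark}
The basis of $\mathcal G$ dual to the $\sW(Y_\fb)$ maps to the classes $\fb(n)$ for all $n$ at once. So the cohomological $n$-independence theorem of \cite{LQW2} also holds without the S-property.
\end{remark}

We make $\sW$ explicit on a subalgebra. Write $t,\chi,\phi$ for the components of $T$ in $A^0,A^1,A^2$, and put $\Phi(x)=\int_0^x\phi=\sum_j\Phi_jx^j$. For any series $H$ we have $[x^{k-1}]He^{kt}=[z^{k-1}]H(g)g'$. So the corresponding components of $Y_k$ are $g_k/k$, $\theta_k$, $\psi_k$, where $\theta=\sum\theta_kz^k$ and $\psi=\sum\psi_kz^k$ satisfy
\[
\theta'=\chi(g)g',\qquad \psi=\Phi(g)+\tfrac12z\,\chi(g)^2g'.
\]
It follows that
\begin{equation}\label{psitilde}
\Phi(g(z))=\psi(z)-\frac{z\,\theta'(z)^2}{2g'(z)}=:\sum_k\tilde\psi_kz^k .
\end{equation}
Let $\cP'\subset\cP$ be generated by the $g_k$ and the coordinates of the $\theta_k$ and $\psi_k$. For degree reasons, modulo terms with a factor in some $q_k(A^3)$,
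\[
\mathcal F-\sum q_k(Y_k)\equiv\sum B_kq_k(K)+\frac12\sum C_{kl}\,q_kq_l(\Delta_{2,2}),
\]
where $\Delta_{2,2}$ is the component of $\Delta$ in $A^2\otimes A^2$. For $v\in A^2$, multiplying $\exp\sum q_k(Y_k)$ by $q_k(v)$ is the same as applying the derivative $\partial_k(v)$ with respect to $\psi_k$ in the direction $v$. Therefore
\begin{equation}\label{wick}
\sW|_{\cP'}=\exp\Big(\sum B_k\partial_k(K)+\frac12\sum C_{kl}\,\partial_k\partial_l(\Delta_{2,2})\Big).
\end{equation}

A monomial of $\cP'$ of degree $2i$, with $r_0$ factors $g_k$ and $2r$ odd factors, has size $i+r_0+r$. We call $r_0+r$ its {\em excess}. The excess of a polynomial is the largest excess of its monomials.

\section{Homomorphisms to $H^*(\PP^m)$ for $X$ open}\label{sect_proj}

Let $(R_n)$ be a family on an open surface $X$. For $\lambda,\mu\in H_2(X)=(A^2)^*$, the intersection number is $\lambda\cdot\mu=(\lambda\otimes\mu)(\Delta_{2,2})$. Write $K\lambda=\lambda(K)$, and define the {\em arithmetic genus}
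\[
a(\lambda)=1+\tfrac12(\lambda^2+K\lambda).
\]
Let $2\gamma(\lambda)$ be the rank of the alternating form $\lambda(\xi\xi')$ on $A^1$.

Let $y$ have degree $2$, and write $n=m+c$. By \eqref{deg2}, a graded homomorphism $R_n\to\C[y]/(y^{m+1})$ is given in degree two by $p_0(v)\mapsto\lambda(v)y$ and $\delta\mapsto\tau y$, for some $\lambda\in H_2(X)$ and $\tau\in\C$. Let
\[
Z_c\subset\PP(H_2(X)\oplus\C)
\]
be the set of points $[\lambda:\tau]$ which arise in this way. It is an invariant of the graded ring $R_n$.

\begin{theorem}\label{spaces}
Let $c\ge1$ and $m\ge3(c+1)^3$. Then $Z_c$ consists of
\begin{enumerate}
\item[(a)] the points $[\lambda:M+2a(\lambda)-1]$, where $a(\lambda)$ and $M$ are integers with $a(\lambda)\ge\gamma(\lambda)$ and $m\le M\le n-a(\lambda)$;
\item[(b)] the points $[\lambda:0]$ with $\lambda^2=0$ and $\gamma(\lambda)\le c$.
\end{enumerate}
\end{theorem}

To see the meaning of (a), take a non-special complete linear system of dimension $M$ on a curve of genus $a$. Its degree is $M+a$, and by the Riemann--Hurwitz formula $\delta$ has degree $M+2a-1$ on it.

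\subsection{Three lemmas}

Every graded homomorphism $\pi\colon\mathcal G\to\C[y]$ kills the odd generators. So it is given by two sequences $\tau_j\in\C$ and $\lambda_j\in H_2(X)$, $j\ge1$, through
\[
\pi(p_j(1))=\tau_jy^j,\qquad\pi(p_{j-1}(v))=\lambda_j(v)y^j/j\quad(v\in A^2).
\]
Define
\begin{gather*}
\Lambda_k=\sum_j\lambda_jy^j\,[x^j]\zeta(x)^k,\\
S=\sum_j\tau_jt_jy^j-\sum_kB_k\,K\Lambda_k-\frac12\sum_{k,l}C_{kl}\,\Lambda_k\cdot\Lambda_l .
\end{gather*}
These are power series in $y$ whose coefficients are polynomials in the $g_k$ alone.

\begin{lemma}\label{criterion}
The reduction of $\pi$ modulo $y^{m+1}$ factors through $R_n$ if and only if, for every $i\le m$, the element
\[
\Omega_i=[y^i]\exp\Big(S+\sum_k\Lambda_k(\tilde\psi_k)\Big)\in\cP'
\]
has excess at most $n-i$.
\end{lemma}

\begin{proof}
By \eqref{psitilde}, $\pi(\sum p_j(T_j))$ equals
\[
\sum_j\big(\tau_jt_j+\lambda_j(\Phi_j)\big)y^j=\sum_j\tau_jt_jy^j+\sum_k\Lambda_k(\tilde\psi_k).
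\]
So by \eqref{wick}, the linear form $[y^i]\pi$ on $\mathcal G$ corresponds to $\sW(\Omega_i)\in\cP$. Apply Proposition~\ref{dual}.
\end{proof}

Call a power series in $w$ over $\C[g_2,g_3,\dots]$ {\em $(c,N)$-bounded} if its coefficients of $w^0,\dots,w^N$ have total degree at most $c$ in the $g_k$. For $c<0$ this means that they vanish. Such series form a $\C[[w]]$-module.

\begin{lemma}\label{power}
Let $E=1+O(w)$ and $D$ be series such that $ED^i$ is $(c,N)$-bounded for all $i\ge0$. Then $[w^j]D$ is a constant for $j\le N/(c+1)$.
\end{lemma}

\begin{proof}
Subtracting an element of $\C[[w]]$ from $D$ preserves the hypothesis. So we may assume that the coefficients of $D$ have no constant term. If $D_jw^j$ is the first nonzero term of $D$, then $[w^{j(c+1)}]ED^{c+1}=D_j^{c+1}$ has degree greater than $c$. Hence $j(c+1)>N$.
\end{proof}

\begin{lemma}\label{reparam}
Let $a,b,d_1,d_2,\ldots\in\C$, and let $2\le j\le N/(c+1)$.
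\begin{enumerate}
\item[(i)] If $g'(w)^a\exp\big(\sum_id_it_i\,g(w)^i\big)$ is $(c,N)$-bounded, then $d_j=d_1$.
\item[(ii)] If $\exp\big(b(t_2+t_1^2/2)w^2+\sum_id_it_iw^i\big)$ is $(c,N)$-bounded, then $d_j=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call the series $E$, and let $\varphi(w)=we^{-uw}$ with $u\in\C$. Replacing $g$ by $g\circ\varphi^{-1}$ is an affine-linear substitution in the $g_k$, so it preserves boundedness. It replaces $\zeta$ by $\varphi\circ\zeta$, and hence $t$ by $t+u\zeta$. Write $\zeta=\sum\zeta_ix^i$. For $i\ge2$ the linear part of $\zeta_i$ is $-g_i$.

(i) Make this substitution, and also replace $w$ by $\varphi(w)$, which again preserves boundedness. Then $g(w)$ is unchanged, and $E$ becomes $\varphi'(w)^{-a}Ee^{uD}$, where $D=\sum d_i\zeta_ig(w)^i$. As $u$ is arbitrary, every $ED^i$ is bounded. The linear part of $[w^j]D$ is $(d_1-d_j)g_j$. So Lemma~\ref{power} gives $d_j=d_1$.

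(ii) Make the substitution and leave $w$ unchanged. Since $\zeta_2=-t_1$, the quantity $t_2+t_1^2/2$ changes by the constant $u^2/2$. So $E$ becomes $e^{bu^2w^2/2}Ee^{uD}$, where $D=\sum d_i\zeta_iw^i$. Lemma~\ref{power} gives $d_j=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{spaces}}

We begin with a computation. Suppose $\lambda_j=\lambda$ for all $j$, and put $a=a(\lambda)$ and $w=\zeta(y)$. Then $\Lambda_k=\lambda w^k$, and Lemma~\ref{values} gives
\[
S=\sum_j\tau_jt_j\,g(w)^j+(a-1)\log\frac{w^2g'(w)}{g(w)^2}.
\]
Using $\log(g(w)/w)=\sum t_jg(w)^j$, we obtain
\begin{equation}\label{form}
e^S\frac{dy}{y^{i+1}}=g'(w)^a\exp\Big(\sum_j(\tau_j-i-2a+1)\,t_j\,g(w)^j\Big)\frac{dw}{w^{i+1}} .
\end{equation}

{\em Existence.} In case (a), take $\lambda_j=\lambda$ and $\tau_j=M+2a-1$ for all $j$. By \eqref{form} and \eqref{psitilde},
\[
\Omega_i=[w^i]\;(g')^a\,(g/w)^{M-i}\exp\Big(\lambda(\psi)-\frac{w\,\lambda(\theta'^2)}{2g'}\Big).
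\]
Since $\lambda(\theta'^2)^r=0$ for $r>\gamma(\lambda)$, no negative power of $g'$ occurs. So for $i\le m$ the excess is at most $a+M-i\le n-i$.

In case (b), take $\lambda_1=\lambda$, and let all other $\lambda_j$ and all $\tau_j$ vanish. Then $S=0$, and $\Omega_i=\lambda(\psi_1-\theta_1^2/2)^i/i!$ has excess at most $\gamma(\lambda)\le c$. In both cases Lemma~\ref{criterion} applies.

\smallskip
{\em Necessity.} Let $\pi$ satisfy the condition of Lemma~\ref{criterion}. The point $[0:1]$ is of type (a), so assume $\lambda_1\ne0$. Choose $v\in A^2$ with $\lambda_1(v)=1$, and use $w=\Lambda_1(v)=y+\cdots$ as a new variable. Define $E=1+O(w)$ by
\[
e^Sy^{-m-1}dy=E\,w^{-m-1}dw .
\]
Then $\Omega_m=[w^m]E\exp\sum\Lambda_k(\tilde\psi_k)$ has excess at most $c$. The derivative $\partial_k(v')$ does not raise the excess, and it multiplies the exponential by $\Lambda_k(v')$. In particular, $\partial_1(v)$ multiplies it by $w$. Differentiating, and then setting $\psi=0$ and $\theta_k=0$ for $k\ge2$, we find for all $i,r\ge0$ that
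\begin{gather}
E\,\Lambda_k(v')^i\ \text{ is $(c,m)$-bounded},\label{b1}\\
E\,\Xi^r\ \text{ is $(c-r,m)$-bounded, where }\ \Xi=\sum_k\Lambda_k(\theta_1^2)\,[z^k]\frac{z}{g'(z)}.\label{b2}
\end{gather}
Here \eqref{b2} is meant for the coefficient of each monomial in the coordinates of $\theta_1$. We have $\Xi=\lambda_1(\theta_1^2)w+\cdots$, and $\lambda_1(\theta_1^2)^r\ne0$ for $r\le\gamma(\lambda_1)$. So the case $r=c+1$ shows that $\gamma(\lambda_1)\le c$.

Put $N=\lfloor m/(c+1)\rfloor$ and $N'=\lfloor(N-1)/(c+1)\rfloor$, so that $N'\ge2c+2$. By \eqref{b1} and Lemma~\ref{power}, the coefficients of $\Lambda_k$ up to $w^N$ are constants. Evaluating them at $g(z)=z$ gives
\[
\Lambda_k\equiv\lambda_kw^k\pmod{w^{N+1}}.
\]
Now specialize to $\zeta=x+\varepsilon x^2$ with $\varepsilon^2=0$. Then $\Lambda_k=\lambda_ky^k+\varepsilon k\lambda_{k+1}y^{k+1}$ and $w=y+\varepsilon\rho y^2$, where $\rho=\lambda_2(v)$. Hence $\lambda_{k+1}=\rho\lambda_k$ for $k<N$.

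Suppose $\rho\ne0$. Rescaling $y$ and $v$, we may assume that $\lambda_j=\lambda$ for all $j\le N$. Put $a=a(\lambda)$. Then $w\equiv\zeta(y)$ modulo $y^{N+1}$, and the computation \eqref{form} gives
\[
E\equiv g'(w)^a\exp\Big(\sum_jd_jt_j\,g(w)^j\Big)\pmod{w^N},
\]
where $d_j=\tau_j-m-2a+1$. By Lemma~\ref{reparam}(i), $E\equiv(g')^a(g/w)^{d}$ modulo $w^{N'+1}$, with $d=d_1$. Also $\Xi\equiv\lambda(\theta_1^2)\,w/g'$ to this order. Take $r=\gamma(\lambda)$ in \eqref{b2}, and specialize to $g=w+g_2w^2$. We find that the coefficients of $s^{c-r+1}$ and $s^{c-r+2}$ vanish in
\[
H(s)=(1+2s)^{a-r}(1+s)^d .
\]
The function $(1+s)(1+2s)H'/H$ is a polynomial of degree at most one, so each coefficient of $H$ is a linear combination of the preceding two. Thus $H$ is a polynomial of degree at most $c-r$. Therefore $a-r$ and $d$ are non-negative integers, and $a+d\le c$. This is case (a), with $M=m+d$.

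Suppose $\rho=0$. Modulo $w^{N+1}$ we have $y\equiv w$, $\Lambda_1\equiv\lambda_1w$, and $\Lambda_k\equiv0$ for $k\ge2$. By Lemma~\ref{values},
\[
E\equiv\exp\Big(\tfrac12\lambda_1^2\,(t_2+t_1^2/2)w^2+\sum_j\tau_jt_jw^j\Big)\pmod{w^N}.
\]
By Lemma~\ref{reparam}(ii), the series $\exp\big(\frac12\lambda_1^2(g_3-g_2^2)w^2+\tau_1g_2w\big)$ is $(c,N')$-bounded. Setting $g_2=0$, the coefficient of $w^{2c+2}$ gives $\lambda_1^2=0$. The coefficient of $w^{c+1}$ then gives $\tau_1=0$. This is case (b). \qed

\section{The canonical class and the orbifold cohomology ring}\label{sect_can}

\subsection{The case of $X$ open}

\begin{theorem}\label{torelli}
Let $(R_n)$ and $(R_n')$ be families on open surfaces $X$ and $X'$, with classes $K$ and $K'$. If $R_n\cong R_n'$ as graded algebras for infinitely many $n$, then there is a linear isomorphism $H_2(X)\to H_2(X')$ which preserves the intersection forms and pulls $K'$ back to $K$.
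\end{theorem}

\begin{proof}
By \eqref{deg2}, the two surfaces have the same $b_1$ and $b_2$. We may assume $b_2>0$. Each isomorphism induces a projective transformation $\Psi=\Psi_n$ with $\Psi(Z_c)=Z'_c$ for all $c$.

Let $\varrho$ be the least number of linear forms in which the polynomial $a(\lambda)$ can be written. If $\varrho\ge2$, the affine quadric $\{a(\lambda)=a\}$ is reduced and irreducible for all values of $a$ but at most one. Indeed, if two level sets were unions of hyperplanes, then these hyperplanes would all be parallel, because the level sets are disjoint. Fix $c_0\ge b_1+4$, larger than any exceptional integer value for either family. We use only the four {\em levels} $c_0\le c\le c_0+3$, and we take $n$ large.

Let $\mathcal D_c$ be the set of irreducible hypersurfaces which lie in the closure of $Z_c$ but not in that of $Z_{c-1}$. If $\varrho=0$, Theorem~\ref{spaces} gives $Z_c=Z_{c-1}$, and $\mathcal D_c$ is empty.

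Suppose $\varrho>0$, and let $\gamma_0=\max\gamma(\lambda)$. Let $\mathcal Y$ be the set of those irreducible components $Y$ of the hypersurfaces $\{a(\lambda)=a\}$, with $a\ge\gamma_0$ an integer, which are not cones with vertex $0$. Write $a=a_Y$. We claim that, in the affine chart $\tau=1$, the members of $\mathcal D_c$ are the dilates
\begin{equation}\label{dilates}
Y/(n-c+2a_Y-1),\qquad Y\in\mathcal Y,\quad a_Y\le c,
\end{equation}
and that these are distinct.

To see this, note that part (b) of Theorem~\ref{spaces} is the same for $c$ and $c-1$. A hypersurface contributed by part (a) with $a<\gamma_0$ is a component of the proper closed cone $\{\gamma\le a\}$, and so is a cone. A cone contributed by part (a) has $a=a(0)=1$, so it already lies in $Z_{c-1}$. What remains are the dilates $Y/(M+2a_Y-1)$ with $n-c\le M\le n-a_Y$. For $Y_1,Y_2\in\mathcal Y$, the set $\{r:Y_1=rY_2\}$ is finite, and it contains $1$ only if $Y_1=Y_2$. The ratios of our dilation factors tend to $1$ as $n\to\infty$. So these dilates are distinct for large $n$, and the new ones are those with $M=n-c$. This proves the claim.

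Thus $\mathcal D_c$ is empty if $\varrho=0$, is a nonempty set of hyperplanes if $\varrho=1$, and contains an irreducible quadric if $\varrho\ge2$. Since $\Psi(\mathcal D_c)=\mathcal D'_c$, the two families fall under the same case. For $\varrho=0$ there is nothing more to prove.

\smallskip
{\em The case $\varrho=1$.} Write $\lambda^2=d\,l(\lambda)^2$ and $K\lambda=\kappa\,l(\lambda)$, with $l$ a linear form. Each $Y\in\mathcal Y$ is a hyperplane $\{l=1/\beta_Y\}$, where
\begin{equation}\label{roots}
2(a_Y-1)\beta_Y^2=\kappa\beta_Y+d .
\end{equation}
Every integer $a\ge\max(2,\gamma_0)$ occurs as some $a_Y$, so $\mathcal D_{c_0}$ has at least three members. The hyperplanes \eqref{dilates} lie in one pencil, in which they have the coordinates
\[
\tau/l=(n-c+2a_Y-1)\beta_Y .
\]
So $\Psi_n$ induces a M\"obius transformation $\mu_n$ which matches these numbers with their counterparts for $X'$, level by level.

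Pass to a subsequence along which the matching of the pairs $(Y,c)$ is constant. The $\beta_Y$ are distinct, and so are their counterparts. Using three points of level $c_0$, we see that the maps $z\mapsto\mu_n(nz)/n$ converge to a M\"obius transformation. If $(Y,c)$ is matched with $(Y',c)$, then the limit sends $\beta_Y$ to $\beta_{Y'}$. Hence $Y'$ does not depend on $c$. If $a_Y>c_0$, then $a_Y$ is the first level at which $Y$ occurs, so $a_{Y'}=a_Y$.

Take $Y$ with $a_Y=c_0+1$. Then $\mu_n(s\beta_Y)=s\beta_{Y'}$ for three values of $s$. So $\mu_n$ is multiplication by $\beta_{Y'}/\beta_Y$, and after rescaling $l'$ it is the identity. Now \eqref{roots}, for $a_Y=c_0+1$ and $a_Y=c_0+2$, gives $\kappa\beta+d=\kappa'\beta+d'$ for two distinct numbers $\beta$. Thus $(d,\kappa)=(d',\kappa')$, and any linear isomorphism pulling $l'$ back to $l$ has the required property.

\smallskip
{\em The case $\varrho\ge2$.} The quadrics among \eqref{dilates} have equations
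\begin{equation}\label{quadrics}
\lambda^2+s\,\tau K\lambda+r\,\tau^2=0,\qquad s=\frac1{n-c+2a-1},\quad r=-2(a-1)s^2 .
\end{equation}
Taking $a=c_0$ and three levels, we see that they span the space $\mathcal N=\langle\lambda^2,\tau K\lambda,\tau^2\rangle$. Hence $\Psi^*\mathcal N'=\mathcal N$. Comparing dimensions, $K=0$ if and only if $K'=0$.

If the intersection form has rank one, then $\mathcal N$ contains two non-proportional squares. If it has larger rank, the only squares in $\mathcal N$ are the multiples of $\tau^2$. So if one of the two forms has rank one, both do. In that event $\lambda^2=l(\lambda)^2$ with $l$ and $K$ independent, likewise for $X'$, and the required isomorphism exists.

Otherwise we may normalize a linear lift of $\Psi$ so that $\Psi^*\tau=\tau$. Its restriction $\Psi_0$ to $\{\tau=0\}$ multiplies the intersection form by some $\mu\ne0$. If $K=0$, a multiple of $\Psi_0$ is the required isomorphism. Suppose $K\ne0$. The members of $\mathcal N$ divisible by $\tau$ show that $\Psi_0^*K'=\nu K$ for some $\nu$. The coefficients of corresponding quadrics are then related by
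\[
s=\frac{\nu}{\mu}\,s'+s_0,\qquad r=\frac1\mu\,r'+r_1s'+r_0,
\]
where $s_0,r_0,r_1$ depend only on $\Psi$.

At level $c$ the values of $s$ are real. The least is $1/(n+c-1)$, and the greatest is $1/(n-c+2a_0-1)$, with $a_0$ independent of $c$. The same holds for $s'$. So $s'\mapsto s$ is a real affine map. If it were decreasing, its graph would contain three points of the hyperbola $1/s+1/s'=2n+2a_0-2$, which is impossible. So it is increasing, it fixes $1/(n+c-1)$ at each level, and it is the identity. Hence $\nu=\mu$, and corresponding quadrics have the same value of $a$. For $a=c_0$ we get $r=r'=-2(c_0-1)s^2$ for three values of $s$, which forces $\mu=1$. Thus $\Psi_0$ is the required isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
The first part is a special case of Theorem~\ref{torelli}. If $b_1=0$, then all products of classes of positive degree in $A$ vanish, and $\Delta=\Delta_{2,2}$. So $(A,\Delta,K)$ is determined by $b_3$, the intersection form and $K$. The converse now follows from Proposition~\ref{dual}.
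\end{proof}

\subsection{The case of $X$ projective}

Here we use the intersection numbers of classes of degree two. For either family, integration over the top degree of $R_n$ is given on monomials by $q_1(\beta)\mapsto\int_X\beta$ and $q_k(\beta)\mapsto0$ for $k\ge2$. For $\alpha\in A^2$, $t\in\C$ and $n=2$, (L2) gives
\begin{equation}\label{quartic}
\int(p_0(\alpha)+t\delta)^4=3(\alpha^2)^2-12t^2\alpha^2+4t^3K\alpha+\tfrac12(e-K^2)t^4,
\end{equation}
where classes in $A^4$ are identified with their integrals.

Let $\xi_1,\dots,\xi_{2h}$ be a basis of $A^1$, and put
\[
I_n(\alpha,t)=\int p_0(\xi_1)\cdots p_0(\xi_{2h})\,e^{p_0(\alpha)+t\delta}.
\]
This is a form of degree $2n-h$ on the quotient space in \eqref{deg2}. Up to a scalar, it is an invariant of the graded ring $R_n$. For the Hilbert schemes it is nonzero when $n$ is large. Indeed, $\prod p_0(\xi_i)$ is then a nonzero multiple of the class of a fibre of the Albanese map, and we may evaluate on an ample class.

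\begin{lemma}\label{series}
We have $\sum_nI_nz^n=P\,e^{G}$, where
\[
G=\sum_{j\ge1}z^j\big(\mathsf a_jt^{2j-2}\alpha^2+\mathsf b_jt^{2j-1}K\alpha+\mathsf c_jt^{2j}\big)
\]
for constants $\mathsf a_j,\mathsf b_j,\mathsf c_j$ with $\mathsf a_1=\frac12$, $\mathsf b_1=0$ and $\mathsf b_2=\frac16$. Each coefficient $[z^i]P$ is a form in $(\alpha,t)$, divisible by $t^{2(i-h)}$ when $i\ge h$. In particular, if $K=0$ and $n\ge h$, then $I_n$ lies in the ideal $(\alpha^2,t^2)^{n-h}$.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{expo} to $T=\alpha+\xi+tx$, where $\xi=\sum\xi_i\vartheta_i$ with odd parameters $\vartheta_i$, and integrate. Only the partitions $\nu=(1^j)$ contribute. By the degree and weight of $F_\nu^\epsilon$, their contributions to the exponent are constant multiples of
\[
z^jt^{2j-2+|\epsilon|/2}\int_X\epsilon\,e^{j(\alpha+\xi)}.
\]
Let $G$ be the part of the exponent without the $\vartheta_i$. Up to sign, let $P$ be the coefficient of $\vartheta_1\cdots\vartheta_{2h}$ in the exponential of the rest. Each term of the rest contains at least two of the $\vartheta_i$, so at most $h$ such terms are multiplied together. This gives the divisibility. The three constants are read off from $n=1$ and from \eqref{quartic}.
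\end{proof}

\begin{proposition}\label{projective}
Let $X$ be projective with $K_X\ne0$ in $H^2(X)$. The graded algebras $H^*(\Xn)$ and $\orb$ are non-isomorphic for all large $n$ if $b_2\ge2$, and for $n=2$ if $b_2=1$.
\end{proposition}

\begin{proof}
Suppose $b_2=1$. Then $p_g=0$, so the Albanese image has dimension at most one. It is not a curve, since a fibre and an ample class would be independent. So $b_1=0$ and $e=3$, and $K_X^2=9$ by Noether's formula. Put $\alpha=-xK_X/3$. For the two families, the quartic \eqref{quartic} is
\[
3(x+t)^2(x^2-2xt-t^2)\qquad\text{and}\qquad3x^4-12x^2t^2+\tfrac32t^4 .
\]
Only the first has a multiple root, so the rings are not isomorphic.

Now let $b_2\ge2$, and suppose the rings are isomorphic for infinitely many $n$. Let $I_n$ and $P$ refer to the Hilbert schemes. By Lemma~\ref{series} for the orbifold family, for these $n$ we have
\begin{equation}\label{ideal}
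I_n\in(Q_n,L_n^2)^{n-h},
\end{equation}
where $L_n$ is a linear form and $Q_n$ is a quadratic form which is nondegenerate on $\{L_n=0\}$.

Choose a very general plane $\Pi\subset\PP(A^2\oplus\C)$, and restrict all forms to it. (If $b_2=2$, then $\Pi$ is the whole space.) It is transverse to $\{t=\alpha^2=0\}$ and to every $\{Q_n=L_n=0\}$, and $P$ is not identically zero on it. The isotropic vectors span $A^2$. So $\Pi$ contains a point $p$ at which $t=\alpha^2=0$ and $\kappa=K_X\alpha/6\ne0$. In an affine chart, $u=\alpha^2$ and $t$ are local coordinates at $p$.

Give $u,t,z$ the weights $3,2,-3$. Then $G$ is $zu/2+\kappa z^2t^3$ plus terms of positive weight. The terms of $P$ containing $z^i$ have weight at least $i-4h$. So the part of $P$ of lowest weight is a nonzero polynomial $P_0$, of weight $w_0$ say. All monomials of $I_n$ at $p$ therefore have weight at least $3n+w_0$, and the part of exactly this weight is
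\[
I_n^0=[z^n]\,P_0\,e^{zu/2}\,e^{\kappa z^2t^3}.
\]
In particular, $I_n$ has multiplicity at least $n+w_0/3$ at $p$.

We claim that there is a $k$ such that, for all large $n$, $I_n^0$ contains a monomial with $t$-exponent at most $k$, and also a monomial with $u$-exponent at most $k$. Recall that a nonzero polynomial in $s$ times $e^{s}$ has only finitely many vanishing Taylor coefficients. The part of $P_0$ of lowest order in $t$ is a monomial times a polynomial in $zu$. This gives the first assertion. It also shows that $[u^i]P_0e^{zu/2}\ne0$ for two consecutive values of $i$. Each of these two coefficients is a monomial times a polynomial in $z^2t^3$, and by weighted homogeneity their $z$-exponents have opposite parities. Multiplying by $e^{\kappa z^2t^3}$ gives the second assertion.

Suppose first that $Q_n(p)=L_n(p)=0$. Then the ideal $(Q_n,L_n^2)$ is locally generated by $Q_n$ and the square of the maximal ideal. So it is $(u,t^2)$, or $(t+bu,u^2)$ for some $b\in\C$. By \eqref{ideal}, all monomials $u^it^j$ of $I_n^0$ satisfy $2i+j\ge2(n-h)$ in the first case, and $i+2j\ge2(n-h)$ in the second. Since $3i+2j=3n+w_0$, each alternative contradicts the claim when $n$ is large.

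So $p$ is not a base point of the pencil of conics spanned by $Q_n$ and $L_n^2$. Take the member through $p$, and let $\Gamma$ be a reduced irreducible component of it containing $p$. Let $Q$ be another member, so that $Q(p)\neq0$. The curve $\Gamma$ is a line or a smooth conic. Hence the lowest weight part of its local equation is a multiple of $t$ or of $u$. By the claim, $\Gamma$ has multiplicity at most $k$ in the divisor of $I_n$. So some partial derivative $I'$ of $I_n$, of order at most $k$, is not identically zero on $\Gamma$.

By \eqref{ideal}, $I'|_\Gamma$ is divisible by $Q^{n-h-k}$. The quotient is a form of degree at most $h+2k$, so $I'|_\Gamma$ vanishes at $p$ to order at most $2(h+2k)$. But $I'$ has multiplicity at least $n+w_0/3-k$ at $p$. For large $n$ this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
If $K_X=0$, the rings are isomorphic for all $n$. This is \cite{LS,FG,Uri,QW} for projective $X$, and \cite{NW1} or Proposition~\ref{dual} for open $X$. Suppose $K_X\ne0$. If $X$ is open, apply Theorem~\ref{torelli} to the two families on $X$, whose classes are $K_X$ and $0$. If $X$ is projective, apply Proposition~\ref{projective}.
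\end{proof}

\subsection{An example}

\begin{example}\label{example}
Let $X_d$ be the total space of $\mathcal O_{\PP^1}(d)$, with $d\ne0$. The zero section has $\lambda^2=d$ and $K\lambda=-d-2$. By Proposition~\ref{dual}, the orbifold rings do not depend on $d$. By Theorem~\ref{thmC}, the surfaces $X_d$ and $X_{d'}$ have isomorphic rings $H^*(\Xn)$ for all $n$ exactly when $(d+2)^2/d=(d'+2)^2/d'$, that is, when $d=d'$ or $dd'=4$.

For $n=2$, let $v$ denote $p_0$ of the fibre class. By (L2), the cohomology ring and the orbifold ring are the quotients of $\C[v,\delta]/(v,\delta)^3$ by
\[
(2\delta-dv)(\delta-v)\qquad\text{and}\qquad2\delta^2+dv^2
\]
respectively. For $d\ne\pm2$ both quadrics are nondegenerate, so the two rings are isomorphic although $K_{X_d}\neq0$. Thus the finite exceptional set in Theorem~\ref{thmB} can be nonempty.
\end{example}

\end{document}
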